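\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[left=2.8cm,top=2.6cm,right=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Mo}{\mathsf{M}}
\newcommand{\Io}{\mathsf{I}}
\newcommand{\Bo}{\mathsf{B}}
\newcommand{\Go}{\mathsf{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\D}{\mathbf{D^b}}
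\newcommand{\RR}{\mathbf{R}}
\newcommand{\ph}{\mathbf{\Phi}}
\newcommand{\phx}{\mathbf{\Phi}^{!}}
\newcommand{\ts}{\otimes}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}

\begin{document}

\title[Fano threefolds of genus 9 and coherent systems]
{Rank $2$ sheaves on Fano threefolds of genus $9$\\
and coherent systems on a plane quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth prime Fano threefold $X$ of genus $9$ determines a plane quartic $\Gamma$ and a rank $2$ bundle $\cV$ on $\Gamma$. Brambilla and Faenzi showed that, for $d\geq 8$, a component of the moduli space $\Mo_X(2,1,d)$ is birational to a component of a $\cV$-twisted Brill-Noether locus on $\Gamma$. They also showed that $\Mo_X(2,1,7)$ is the blowing up of $\Pic^2(\Gamma)$ along the Hilbert scheme of lines of $X$.

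We give a short proof of both results, by embedding the sheaves and the lines as open subschemes in spaces of coherent systems on $\Gamma$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective threefold of Picard number one, and write $\Mo_X(2,c_1,c_2)$ for the moduli scheme of semistable rank $2$ sheaves on $X$ with Chern classes $c_1$, $c_2$ and $c_3=0$. On $\p^3$, the classical way to study this scheme is to replace a sheaf by a monad, see \cite{BH78}. On some other Fano threefolds, the semiorthogonal decompositions of Kuznetsov \cite{Kuz06} allow one to replace it by a bundle on an auxiliary curve. This was done in \cite{BF14} for prime Fano threefolds of genus $7$, and in \cite{Kuz12} for the intersection of two quadrics.

From now on, $X$ is an arbitrary smooth prime Fano threefold of genus $9$. The work of Mukai \cite{Muk01} and Iliev \cite{Ili03} relates $X$ to a smooth plane quartic $\Gamma$ carrying a rank $2$ bundle $\cV$. This curve is the moduli space $\Mo_X(2,1,6)$, see \cite{IR05}, and its universal bundle defines a fully faithful functor $\ph:\D(\Gamma)\to\D(X)$, with right adjoint $\phx$. For $d\geq 7$, Brambilla and Faenzi constructed in \cite{BF14} a component $\Mo(d)$ of $\Mo_X(2,1,d)$. Our purpose is to give a simpler proof of the following theorem, which they obtained in \cite{BF13}.

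\begin{thm*}[Brambilla-Faenzi]
Set $\varphi(F)=\phx(F)$.
\begin{enumerate}[A)]
\item For all $d\geq 8$, the map $\varphi$ sends $\Mo(d)$ birationally onto a generically smooth component, of dimension $2d-11$, of the locus:
\[
\{\cF\in\Mo_\Gamma(d-6,d-5)\mid \hh^0(\Gamma,\cV\ts\cF)\geq d-6\}.
\]
\item The map $\varphi$ identifies $\Mo_X(2,1,7)$ with the blowing up of $\Pic^2(\Gamma)$ along a curve isomorphic to the Hilbert scheme $\sH^0_1(X)$ of lines of $X$. A sheaf lies on the exceptional divisor if and only if it is not globally generated.
\end{enumerate}
\end{thm*}

Part B has since been applied to K3 surfaces by Mattei \cite{Mat25}, and Comaschi and Faenzi \cite{CF26} have studied the passage from $X$ to $\Gamma$ in higher rank. The only earlier proof of the theorem that we know is the original one. There, the bundle $\cV$ is handled through the conics of $X$, the stability of $\varphi(F)$ is proved for general $F$ by induction on $d$, and tangent spaces are compared by means of Petri maps. For $d=7$, one further analyses the kernel of the evaluation map of $F$ and constructs the fibres of $\varphi$ explicitly.

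None of these steps is needed here. We keep track of the whole \emph{coherent system} $(\cF,A)$ of $F$, which consists of $\cF=\phx(F)$ and a subspace $A\subset \HH^0(\Gamma,\cV\ts\cF)$, and we make three observations.
\begin{enumerate}[i)]
\item The sheaf $F$ is recovered from $(\cF,A)$ as a cone, over any base scheme, and a slope inequality shows that $\cF$ is stable whenever $\HH^1(X,F(-1))=0$. So $F\mapsto(\cF,A)$ is an open immersion, which gives Part A. The same construction applies to lines.
\item For $d=7$, the source of this immersion is projective and its target is connected, so it is an isomorphism. The local equation of the target is that of a blowing up.
\item The remaining facts, namely that $\cV$ is a rank $2$ bundle and that the sheaves off the exceptional divisor are globally generated, come from a single exact triangle.
\end{enumerate}

Several ingredients are taken from \cite{BF13}: the presentations of $F$ and of a line in terms of $\ph$, the mutated decomposition \eqref{eq:sod2}, and Lemma \ref{lem:maps}. Lemma \ref{lem:vanishing} is due to \cite{BF14}. We prove all of them below. Describing objects as cones is an instance of the gluing of categories of \cite{KL15}; its link with Brill-Noether loci on Fano threefolds is exploited in \cite{JLZ22}. As in \cite{BF13}, we take as known Kuznetsov's decomposition and the construction of $\Mo(d)$, on which the statement of the theorem rests.

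Section \ref{sec:prelim} collects standard facts. In Section \ref{sec:geometry} we attach coherent systems to complexes on $X$, and we treat the case of lines. Parts A and B are proved in Sections \ref{sec:A} and \ref{sec:B}.

\section{Notation and preliminaries}\label{sec:prelim}

Schemes are of finite type over $\C$, and points are closed. The group $\Pic(X)$ is generated by $H_X=-K_X$, with $H_X^3=16$. We write Chern classes as integers, using the classes of $H_X$, of a line and of a point as generators; thus $H_X^2=16$.

Stability refers to the slope $c_1/\rk$. For rank $2$ and $c_1=1$ it is equivalent to Gieseker semistability. Any quotient $Q$ of a semistable sheaf of slope $\mu$, with or without torsion, satisfies $c_1(Q)\geq\mu\rk(Q)$. A torsionfree quotient of slope $\mu$ of a direct sum of stable vector bundles of slope $\mu$ is a direct summand \cite[Corollary 1.6.11]{HL97}. The projective moduli space $\Mo_X(2,1,d)$ is fine by \cite[Theorem 4.6.5]{HL97}, because the derived restrictions of its members to a point and to a line have the coprime Euler characteristics $2$ and $3$.

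A perfect complex whose derived fibres at all points are concentrated in degree $0$ is a vector bundle. If $F$ is a perfect complex on $X\times T$, we write $F_t$ for its derived restriction to $X\times\{t\}$. The points $t$ such that $F_t$ is a sheaf form an open set, over which $F$ is a flat family of sheaves. We put $F^\dagger=\RR\mathcal{H}om(F,\OO)[1]$. This is an involution on perfect complexes, and it commutes with pull-back.

\smallskip
The Hilbert scheme $\sH^0_1(X)$ is nonempty and has pure dimension $1$, see \cite[Section 4.2]{IP99}. The normal bundle of a line $L\subset X$ has degree $-1$, so dualizing $\cI_L\to\OO_X\to\OO_L$ gives an exact triangle:
\begin{equation}\label{eq:dual}
\OO_X[1]\to\cI_L^\dagger\to\OO_L(-1).
\end{equation}
In particular $\RR\Hom_X(\cI_L,\OO_X)=\C$. Hence a flat family of sheaves $\cI_L$ over $T$, once twisted by a line bundle on $T$, has a canonical map to $\OO_{X\times T}$. This map is injective on each fibre, so its cokernel is flat. Therefore $\sH^0_1(X)$ is also the fine moduli space of torsionfree sheaves with the Hilbert polynomial of $\cI_L$.

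\smallskip
Let now $\cV$ be a vector bundle on a smooth projective curve $\Gamma$. A \emph{coherent system} over $T$ consists of vector bundles $\cF$ on $\Gamma\times T$ and $\cA$ on $T$, and a morphism $s:\cV^*\boxtimes\cA\to\cF$ such that $\cA_t\to\HH^0(\Gamma,\cV\ts\cF_t)$ is injective for all $t$. Over a point, this is a pair $(\cF,A)$ with $A\subset\HH^0(\Gamma,\cV\ts\cF)$.

We recall the usual parameter spaces, compare \cite[Chapter IV, \S 3]{ACGH85}. The moduli space $\Mo_\Gamma(n,n+1)$ of stable bundles of rank $n$ and degree $n+1$ is projective and fine. Choose on it a morphism of vector bundles
\[
\partial:K^0\to K^1
\]
which computes the cohomology of the bundles $\cV\ts\cF$ after any base change. The Brill-Noether scheme $\Bo^a_n=\{\cF\mid\hh^0(\Gamma,\cV\ts\cF)\geq a\}$ is defined by the minors of $\partial$ of size $\rk(K^0)-a+1$. Let $\Go^a_n$ be the closed subscheme of the Grassmann bundle of $K^0$ that parametrizes rank $a$ subbundles killed by $\partial$. It represents coherent systems with $\cF_t\in\Mo_\Gamma(n,n+1)$ and $\rk(\cA)=a$, up to isomorphism and twist by line bundles on the base. On $\Bo^a_n\setminus\Bo^{a+1}_n$ the cokernel of $\partial$ is locally free and its kernel is a subbundle of rank $a$. Thus:
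\begin{equation}\label{eq:forget}
\Go^a_n\to\Bo^a_n\quad\text{is an isomorphism over}\quad\Bo^a_n\setminus\Bo^{a+1}_n.
\end{equation}

\section{Prime Fano threefolds of genus 9 and their dual curves}\label{sec:geometry}

By Mukai's theorem \cite{Muk89}, $X$ is a linear section of the Lagrangian Grassmannian of a symplectic space $V$ of dimension $6$. So it carries a rank $3$ bundle $\UU$, with $c_1(\UU)=-1$ and $c_2(\UU)=8$, and an exact sequence:
\begin{equation}\label{eq:taut}
0\to\UU\to V\ts\OO_X\to\UU^*\to0.
\end{equation}

\subsection{Two decompositions of the derived category}

The space $\Gamma=\Mo_X(2,1,6)$ is a smooth plane quartic, and all its members are locally free, see \cite{IR05}, \cite{BF11} and \cite[Section 3]{BF14}. Let $\EE$ be a universal bundle on $X\times\Gamma$, and let $p$ and $q$ be the projections to $X$ and $\Gamma$. Note that $\EE_y^*\cong\EE_y(-1)$ for $y\in\Gamma$. The functor $\ph$ and its right adjoint are:
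\[
\ph(-)=\RR p_*(q^*(-)\ts\EE),\qquad
\phx(-)=\RR q_*(p^*(-)\ts\EE^*)\ts\omega_\Gamma[1].
\]

\begin{thm}[Kuznetsov, {\cite[Section 6.3]{Kuz06}}]\label{thm:kuz}
The bundles $\OO_X$ and $\UU^*$ are exceptional, $\ph$ is fully faithful, and there is a semiorthogonal decomposition:
\[
\D(X)=\langle\OO_X,\UU^*,\ph(\D(\Gamma))\rangle.
\]
\end{thm}

The kernel used in \cite{Kuz06} is an explicit family of sheaves of $\Mo_X(2,1,6)$ over a smooth projective curve. By full faithfulness its classifying map to $\Gamma$ is injective, hence an isomorphism, so this kernel is indeed a universal bundle. This was noticed in \cite{BF13}; see also \cite[Section 5]{Kuz22}.

Semiorthogonality says that $\phx(\OO_X)=\phx(\UU^*)=0$ and that $\UU$ has no cohomology. By Serre duality, $\UU^*(-1)\cong\wedge^2\UU$ has no cohomology either. The determinant of a destabilizing subsheaf of $\UU$ would give a section of $\UU$ or of $\wedge^2\UU$, so $\UU$ is stable.

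\begin{lem}\label{lem:gg}
\mbox{}
\begin{enumerate}[i)]
\item Let $F$ be a sheaf on $X$ such that $\phx(F)$ is a sheaf and $\Ext^1_X(\UU^*,F)=0$. Then $F$ is globally generated.
\item For all $y\in\Gamma$ we have $\RR\Hom_X(\UU^*,\EE_y)=\C^2$, and there is an exact sequence:
\begin{equation}\label{eq:four}
0\to\EE_y^*\to\UU^{\oplus2}\to\OO_X^{\oplus6}\to\EE_y\to0.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Serre duality and \eqref{eq:taut} turn Theorem \ref{thm:kuz} into:
\begin{equation}\label{eq:sod2}
\D(X)=\langle\ph(\D(\Gamma))(-1),\UU,\OO_X\rangle.
\end{equation}
By Serre duality on $X$ and on $\Gamma$, the left adjoint of $\ph(-)(-1)$ is $\phx(-)\ts\omega_\Gamma^*[2]$. So any $F$ fits into an exact triangle:
\begin{equation}\label{eq:tri}
P\to F\to\ph(\phx(F)\ts\omega_\Gamma^*)(-1)[2],
\end{equation}
where $P$ is the cone of a map $B\ts\UU\to B'\ts\OO_X$, for some graded vector spaces $B$ and $B'$. The functor $\RR\Hom_X(\UU^*,-)$ kills $\OO_X$ and the last term of \eqref{eq:tri}, and by \eqref{eq:taut} it sends $\UU[1]$ to $\C$. Hence $B=\RR\Hom_X(\UU^*,F)$. In the same way $B'=\RR\Hom_X(\OO_X,F)$. We get a long exact sequence:
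\begin{equation}\label{eq:long}
\Ext^k_X(\UU^*,F)\ts\UU\to\HH^k(X,F)\ts\OO_X\to\cH^k(P)\to\Ext^{k+1}_X(\UU^*,F)\ts\UU.
\end{equation}

The image of a sheaf under $\ph$ lives in degrees $0$ and $1$. Under the hypotheses of i), the last term of \eqref{eq:tri} thus lives in negative degrees, so $F$ is a quotient of $\cH^0(P)$. This sheaf is globally generated by \eqref{eq:long}.

For $F=\EE_y=\ph(\OO_y)$, the last term of \eqref{eq:tri} is $\EE_y^*[2]$. So the only cohomology sheaves of $P$ are $\cH^{-1}(P)=\EE_y^*$ and $\cH^0(P)=\EE_y$. Since $\Hom_X(\EE_y,\UU)=0$ by stability, the first map of \eqref{eq:long} has kernel $\EE_y^*$ and cokernel $\EE_y$ for $k=0$, and is an isomorphism for $k>0$. Comparing first Chern classes and ranks, we obtain ii).
\end{proof}

By ii), the complex $\cV=\RR q_*(p^*\UU\ts\EE)$ is a rank $2$ vector bundle on $\Gamma$. It is the bundle of the main theorem, and all coherent systems will refer to it. The projection formula gives:
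\begin{equation}\label{eq:adj}
\Ext^k_X(\UU^*,\ph(\cF))\cong\HH^k(\Gamma,\cV\ts\cF).
\end{equation}

\subsection{Complexes on $X$ and coherent systems on $\Gamma$}

The formulas for $\ph$ and $\phx$ also define adjoint functors between perfect complexes on $\Gamma\times T$ and on $X\times T$, for any scheme $T$. These functors, their unit and their counit commute with base change. As in \eqref{eq:adj}, a morphism $s:\cV^*\boxtimes\cA\to\cF$ is the same thing as a morphism $\UU^*\boxtimes\cA\to\ph(\cF)$. We call the cone of the latter the \emph{cone} of the system $(\cF,\cA,s)$. It is compatible with base change and with twists by line bundles on $T$.

Let us say that an object $F$ of $\D(X)$ is \emph{admissible} if $\Ext^{-1}_X(\UU^*,F)=0$, which is automatic for sheaves, and:
\begin{align*}
&\Ext^k_X(F,\OO_X)=0,&&\text{for all $k$},\\
&\Ext^k_X(F,\UU^*)=\Ext^k_X(\EE_y,F)=0,&&\text{for all $k\neq1$ and all $y\in\Gamma$}.
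\end{align*}

\begin{prop}\label{prop:cone}
Let $F$ be a perfect complex on $X\times T$ such that every $F_t$ is admissible. Then $F$ is the cone of a coherent system $(\cF,\cA,s)$, which is unique up to isomorphism. We have $\cF=\phx(F)$, and for all $t\in T$:
\begin{gather}
\rk(\cF_t)=\ext^1_X(\EE_y,F_t),\qquad\dim\cA_t=\ext^1_X(F_t,\UU^*),\nonumber\\
\HH^0(\Gamma,\cV\ts\cF_t)/\cA_t\cong\Hom_X(\UU^*,F_t),\qquad
\HH^1(\Gamma,\cV\ts\cF_t)\cong\Ext^1_X(\UU^*,F_t).\label{eq:sections}
\end{gather}
\end{prop}

\begin{proof}
The derived fibre of $\cF=\phx(F)$ at $(y,t)$ is $\RR\Hom_X(\EE_y,F_t)[1]$, so $\cF$ is a vector bundle of the stated rank. Complete the counit to an exact triangle:
\[
C\to\ph(\cF)\to F.
\]
By Theorem \ref{thm:kuz}, each $C_t$ lies in $\langle\OO_X,\UU^*\rangle$, and $\Ext^k_X(C_t,G)\cong\Ext^{k+1}_X(F_t,G)$ for $G=\OO_X$ and for $G=\UU^*$. The first choice shows that $C_t\in\langle\UU^*\rangle$, and the second one that $C_t\cong\Ext^1_X(F_t,\UU^*)^*\ts\UU^*$. Hence the derived direct image $\cA$ of $\UU\ts C$ on $T$ is a vector bundle of the stated rank. The evaluation $\UU^*\boxtimes\cA\to C$ is an isomorphism, since it is one on every fibre. This defines $s$. Applying $\Hom_X(\UU^*,-)$ to the triangle over $t$ and using \eqref{eq:adj}, we get the injectivity of $\cA_t\to\HH^0(\Gamma,\cV\ts\cF_t)$ and the formulas \eqref{eq:sections}.

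For uniqueness, take any exact triangle $\UU^*\boxtimes\cA'\to\ph(\cF')\xrightarrow{u}F$. Checking on fibres, we see that $\phx$ kills its first term and that the unit $\cF'\to\phx\ph(\cF')$ is an isomorphism. So the adjoint of $u$ is an isomorphism $\cF'\to\cF$, which identifies $u$ with the counit. The two triangles are then isomorphic. Since $\UU$ is simple, the isomorphism of their first terms comes from an isomorphism $\cA'\to\cA$.
\end{proof}

\begin{cor}\label{cor:open}
Let $M$ be an open subscheme of a fine moduli space of stable sheaves on $X$. Assume that each $F\in M$ is admissible and that its coherent system lies in $\Go^a_n$. Then the resulting map $M\to\Go^a_n$ is an open immersion of schemes. The same is true with $F^\dagger$ in place of $F$.
\end{cor}

\begin{proof}
The coherent system of the universal sheaf defines a morphism $\alpha:M\to\Go^a_n$. Let $Z$ be the cone of the universal system over $\Go^a_n$. The points $t$ such that $Z_t$ is a sheaf belonging to $M$ form an open subscheme $M'$, which contains $\alpha(M)$. Over $M'$ the complex $Z$ is a flat family, and it defines $\beta:M'\to M$. Up to twist, $\alpha^*Z$ is the universal sheaf, so $\beta\alpha$ is the identity. Up to twist, the universal system on $M'$ and its pull-back by $\alpha\beta$ have the same cone, so $\alpha\beta$ is the identity by uniqueness. For the last statement, apply $\dagger$ to the universal sheaf and to $Z$.
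\end{proof}

\subsection{The coherent system of a line}

Let $L\subset X$ be a line. The bundles $\UU^*$ and $\EE_y$ are globally generated and have $c_1=1$, so:
\[
\UU^*|_L\cong\OO_L^{\oplus2}\oplus\OO_L(1),\qquad\EE_y|_L\cong\OO_L\oplus\OO_L(1).
\]

\begin{lem}\label{lem:line}
The complex $\cI_L^\dagger$ is admissible. In its coherent system $(\cL,A)$, the bundle $\cL\cong\phx(\OO_L(-1))$ has rank $1$, and:
\[
\dim A=\hh^0(\Gamma,\cV\ts\cL)=2,\qquad\hh^1(\Gamma,\cV\ts\cL)=1.
\]
\end{lem}

\begin{proof}
Recall that $\UU$ and $\EE_y^*$ have no cohomology. Using \eqref{eq:taut} in the second line and \eqref{eq:dual} in the last two, we find:
\begin{align*}
\Ext^k_X(\cI_L^\dagger,\OO_X)&\cong\HH^{k-1}(X,\cI_L)=0,\\
\Ext^k_X(\cI_L^\dagger,\UU^*)&\cong\HH^{k}(X,\cI_L\ts\UU)\cong\HH^{k-1}(L,\UU),\\
\Ext^k_X(\EE_y,\cI_L^\dagger)&\cong\HH^k(L,\EE_y^*(-1)),\\
\Ext^k_X(\UU^*,\cI_L^\dagger)&\cong\HH^k(L,\UU(-1)).
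\end{align*}
The last three groups vanish for $k\neq1$, and for $k=1$ they have dimension $2$, $1$ and $1$. Now apply Proposition \ref{prop:cone}, and note that $\phx(\cI_L^\dagger)\cong\phx(\OO_L(-1))$ by \eqref{eq:dual}.
\end{proof}

This example determines the numerical behaviour of $\ph$. The triangle $A\ts\UU^*\to\ph(\cL)\to\cI_L^\dagger$ shows that $\ph(\cL)$ has rank $5$ and $c_1=2$. For $x\in X$, this rank equals:
\[
\chi(\Gamma,\EE_x\ts\cL)=\deg(\EE_x)+2\deg(\cL)-4.
\]
So $\deg(\EE_x)$ is odd, and we may twist $\EE$ by a line bundle on $\Gamma$ to get $\deg(\EE_x)=5$. This is the normalization of \cite{BF13}, and it is understood in the main theorem. It gives $\deg(\cL)=2$, so by Lemma \ref{lem:line}:
\begin{equation}\label{eq:chi1}
\chi(\Gamma,\cV\ts\cL')=1,\qquad\text{for all $\cL'\in\Pic^2(\Gamma)$}.
\end{equation}
If $\cF$ has rank $r$ and degree $e$, then $[\cF]-r[\cL]$ is the class of a $0$-cycle of degree $e-2r$ in the Grothendieck group of $\Gamma$. As $\ph(\OO_y)=\EE_y$, it follows that:
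\begin{equation}\label{eq:num}
\rk(\ph(\cF))=r+2e,\qquad c_1(\ph(\cF))=e.
\end{equation}

We set $W=\Bo^2_1\subset\Pic^2(\Gamma)$. Lemma \ref{lem:line}, Corollary \ref{cor:open} and \eqref{eq:forget} now give the following.

\begin{prop}\label{prop:lines}
The map $\psi:L\mapsto\phx(\OO_L(-1))$ is an open immersion of $\sH^0_1(X)$ into $W$. \qed
\end{prop}

\section{Sheaves of rank $2$ and Brill-Noether loci}\label{sec:A}

Fix $d\geq7$ and put $n=d-6$. Let $\Io(d)$ be the open subscheme of $\Mo_X(2,1,d)$ defined by $\HH^1(X,F(-1))=0$. The component $\Mo(d)$ is constructed in \cite[Section 3]{BF14}: it is generically smooth of dimension $2d-11$, and its general member lies in $\Io(d)$. The construction requires a line with normal bundle $\OO_L\oplus\OO_L(-1)$, which always exists in genus $9$ by \cite{GLN06}. The next result contains Part A.

\begin{thm}\label{thm:A}
For $d\geq7$, taking coherent systems gives an open immersion $\Io(d)\to\Go^n_n$. For $d\geq8$, the map $\varphi:\Io(d)\to\Bo^n_n$ is an open immersion as well. In particular, it sends $\Mo(d)$ birationally onto a generically smooth component of $\Bo^n_n$ of dimension $2d-11$.
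\end{thm}

We first record some Euler characteristics. Any $F\in\Mo_X(2,1,d)$ has $\ch(F)=\ch(\EE_y)-n\ch(\OO_L)$, and any vector bundle $G$ has $\chi(\OO_L,G)=-\chi(L,G^*(-1))=c_1(G)$. Moreover $\chi(\EE_y,G)=0$ for $G=\OO_X,\UU^*,\EE_y^*$, by Theorem \ref{thm:kuz} and Serre duality. Therefore:
\begin{equation}\label{eq:euler}
\chi(F,\OO_X)=0,\qquad\chi(F,\UU^*)=-n,\qquad\chi(\EE_y,F)=-\chi(F,\EE_y^*)=-n.
\end{equation}
The group $\HH^k(X,F(-1))\cong\Ext^{3-k}_X(F,\OO_X)^*$ vanishes for $k=0,3$ by stability, so:
\begin{equation}\label{eq:h1h2}
\hh^1(X,F(-1))=\hh^2(X,F(-1)).
\end{equation}

\begin{lem}\label{lem:adm}
Every $F\in\Io(d)$ is admissible. Its coherent system $(\cF,A)$ has $\dim A=\rk(\cF)=n$ and $\deg(\cF)=n+1$, and there is an exact sequence of sheaves:
\begin{equation}\label{eq:res}
0\to A\ts\UU^*\to\ph(\cF)\to F\to0.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:h1h2}, all groups $\Ext^k_X(F,\OO_X)$ vanish. So \eqref{eq:taut} gives $\Ext^k_X(F,\UU^*)\cong\Ext^{k+1}_X(F,\UU)$. This is zero for $k=3$. It is also zero for $k=0$ and $k=2$, because $\Hom_X(F,\UU^*)$ and $\Hom_X(\UU,F(-1))$ vanish by stability.

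A nonzero map $\EE_y\to F$ would be an isomorphism in codimension $1$, by stability. Then $\EE_y\to F\subset F^{**}$ would be an isomorphism, although $d\neq6$. Next, $\Ext^3_X(\EE_y,F)^*\cong\Hom_X(F,\EE_y^*)=0$. Finally, $\Ext^2_X(\EE_y,F)^*\cong\Ext^1_X(F,\EE_y^*)$ vanishes by \eqref{eq:four}, since $\Hom_X(F,\OO_X)=\Ext^1_X(F,\UU)=0$.

So $F$ is admissible, and \eqref{eq:euler} gives $\dim A$ and $\rk(\cF)$. The outer terms of the triangle $A\ts\UU^*\to\ph(\cF)\to F$ are sheaves, whence \eqref{eq:res}. By \eqref{eq:num}, $\deg(\cF)=c_1(\ph(\cF))=n+1$.
\end{proof}

\begin{lem}\label{lem:stable}
For every $F\in\Io(d)$, the bundle $\cF=\phx(F)$ is stable.
\end{lem}

\begin{proof}
Let $0\to\cK\to\cF\to\cQ\to0$ be an exact sequence of bundles, where $\cQ$ has degree $e$ and rank $r$, with $0<r<n$. It suffices to show $e>r$, for then $e/r\geq1+1/r>1+1/n$.

Write $\ph^1=\cH^1\circ\ph$. This functor is right exact on sheaves, and $\ph^1(\cF)=0$ by \eqref{eq:res}. So $\ph^1(\cQ)=0$, and by base change $\ph(\cQ)$ is a vector bundle. It is nonzero because $\ph$ is faithful. Let $I$ and $C$ be the image and the cokernel of the composition $A\ts\UU^*\to\ph(\cF)\to\ph(\cQ)$. From \eqref{eq:res} we obtain an exact sequence:
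\[
F\to C\to\ph^1(\cK)\to0.
\]
Choose a reduced divisor $D$ on $\Gamma$, so ample that $\ph^1(\cK(D))=0$. Then $\ph^1(\cK)$ is a quotient of $\ph(\cK(D)|_D)$, which is a direct sum of bundles $\EE_y$. Thus $C$ is an extension of two quotients of semistable sheaves of slope $1/2$, while $I$ is a quotient of a semistable sheaf of slope $1/3$. By \eqref{eq:num} we have:
\[
e-r=3c_1(\ph(\cQ))-\rk(\ph(\cQ))=\bigl(3c_1(I)-\rk(I)\bigr)+\bigl(2c_1(C)-\rk(C)\bigr)+c_1(C),
\]
and the three summands are nonnegative.

Suppose $e\leq r$, so that they all vanish. Then $C$ is supported in codimension at least $2$, and $I$ is a nonzero torsionfree quotient of $A\ts\UU^*$ of slope $1/3$. Hence $I$ is a direct summand of $A\ts\UU^*$, and there is a nonzero map $I\to\UU^*$. This map extends across the support of $C$ to the vector bundle $\ph(\cQ)$. But $\Hom_X(\ph(\cQ),\UU^*)=0$ by Theorem \ref{thm:kuz}.
\end{proof}

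\begin{lem}\label{lem:maps}
Let $F\in\Mo_X(2,1,d)$, and let $\gamma:\UU^*\to F$ be a nonzero map. Then $d=7$, and for some line $L\subset X$ there is an exact sequence:
\begin{equation}\label{eq:gamma}
0\to\OO_X\to\UU^*\xrightarrow{\gamma}F\to\OO_L(-1)\to0.
\end{equation}
\end{lem}

\begin{proof}
The slope of the image of $\gamma$ lies between $1/3$ and $1/2$, so this image has rank $2$ and $c_1=1$. The kernel is reflexive of rank $1$ with $c_1=0$, hence it is $\OO_X$. The cokernel $R$ has dimension at most $1$, and $c_2(R)=d-8$. Since $\UU^*(-1)$ has no cohomology and $\hh^0(X,F(-1))=\chi(F(-1))=0$, we get $\HH^0(X,R(-1))=0$ and $\chi(R(-1))=\chi(\OO_X(-1))=-1$. So $R$ has no subsheaf of dimension $0$, and:
\[
\chi(R(t))=(8-d)(t+1)-1.
\]
This must be nonnegative for large $t$, which forces $d=7$. Then $R$ is pure with Hilbert polynomial $t$, so $R\cong\OO_L(-1)$ for a line $L$.
\end{proof}

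\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemmas \ref{lem:adm} and \ref{lem:stable}, Corollary \ref{cor:open} applies to $\Io(d)$ and gives the first statement. If $d\geq8$, Lemma \ref{lem:maps} and \eqref{eq:sections} show that $\hh^0(\Gamma,\cV\ts\varphi(F))=n$ for all $F\in\Io(d)$. So $\varphi:\Io(d)\to\Bo^n_n$ is an open immersion by \eqref{eq:forget}. Since $\Mo(d)\cap\Io(d)$ is a generically smooth component of $\Io(d)$ of dimension $2d-11$, the closure of its image is such a component of $\Bo^n_n$.
\end{proof}

\section{The case $c_2=7$ and the blowing up of $\Pic^2(\Gamma)$}\label{sec:B}

It remains to prove Part B. We do so in the following form, where $W$ is the whole scheme $\{\cL\in\Pic^2(\Gamma)\mid\hh^0(\Gamma,\cV\ts\cL)\geq2\}$.

\begin{thm}\label{thm:B}
The map $\psi:\sH^0_1(X)\to W$ is an isomorphism, and $\varphi:\Mo_X(2,1,7)\to\Pic^2(\Gamma)$ is the blowing up along $W$. A sheaf $F$ in $\Mo_X(2,1,7)$ is globally generated if and only if $\varphi(F)\notin W$.
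\end{thm}

One lemma is needed. It belongs to \cite[Section 3]{BF14}, and we include a proof for completeness.

\begin{lem}\label{lem:vanishing}
We have $\Io(7)=\Mo_X(2,1,7)$.
\end{lem}

\begin{proof}
Let $F\in\Mo_X(2,1,7)$. A very general hyperplane section $S$ of $X$ is a K3 surface whose Picard group is generated by $H_X|_S$ \cite[Theorem 7.5]{Moi67}. Semistability is preserved by restriction to a general hyperplane section when the rank is smaller than the dimension \cite{Mar80}, so $F|_S$ is stable. In view of \eqref{eq:h1h2} and of the exact sequence
\[
\HH^1(S,F|_S)\to\HH^2(X,F(-1))\to\HH^2(X,F),
\]
it is enough, by Serre duality, to show $\Ext^1_Y(F|_Y,\omega_Y)=0$ for $Y=X$ and for $Y=S$.

Suppose that $0\to\omega_Y\to G\to F|_Y\to0$ does not split. We claim that every subsheaf $G'\subset G$ of rank at most $2$ has $c_1(G')\leq0$. Otherwise its image $F'$ in $F|_Y$ has $c_1(F')\geq1$. By stability $F'$ then has rank $2$ and $c_1(F')=1$, so $G'\cong F'$ and the extension splits over $F'$. But the quotient of $F|_Y$ by $F'$ is supported in codimension at least $2$, so $\Ext^1_Y(F|_Y,\omega_Y)$ injects into $\Ext^1_Y(F',\omega_Y)$. This proves the claim.

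For $Y=X$, the sheaf $G$ is thus semistable with $c_1=0$ and $c_2=-9$, which violates Bogomolov's inequality \cite[Theorem 3.4.1]{HL97}. For $Y=S$, it is stable of rank $3$ with $c_1=1$ and $c_2=7$, and Riemann-Roch gives $\chi(G,G)=18-(6\cdot7-2\cdot16)=8$. This is impossible, as a stable sheaf on a K3 surface has $\chi(G,G)\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:vanishing} and Theorem \ref{thm:A}, we have an open immersion of $\Mo_X(2,1,7)$ into $\Go^1_1$. Its source is projective, and it is nonempty since it contains the kernel of a surjection $\EE_y\to\OO_L$. Its target is connected: it is proper over $\Pic^2(\Gamma)$, and the fibres are the projective spaces $\p(\HH^0(\Gamma,\cV\ts\cL))$, none of which is empty by \eqref{eq:chi1}. Hence:
\[
\Mo_X(2,1,7)\cong\Go^1_1,
\]
and $\varphi$ becomes the projection $\Go^1_1\to\Pic^2(\Gamma)$. In particular $\varphi$ is surjective.

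Take $F\in\Mo_X(2,1,7)$ and set $\cL=\varphi(F)$. If $\cL\notin W$, then $\HH^1(\Gamma,\cV\ts\cL)=0$ by \eqref{eq:chi1}. So $\Ext^1_X(\UU^*,F)=0$ by \eqref{eq:sections}, and $F$ is globally generated by Lemma \ref{lem:gg}. If $\cL\in W$, then $\Hom_X(\UU^*,F)\neq0$ by \eqref{eq:sections}, and we have the sequence \eqref{eq:gamma}. Thus $F$ surjects onto $\OO_L(-1)$ and is not globally generated. Moreover, applying $\phx$ to \eqref{eq:gamma} gives $\cL=\psi(L)$. As $\varphi$ is surjective, the open immersion $\psi:\sH^0_1(X)\to W$ of Proposition \ref{prop:lines} is surjective too, so it is an isomorphism. In particular $W$ has dimension $1$.

Finally, we identify $\Go^1_1$ with the blowing up. By \eqref{eq:chi1} we have $\rk(K^0)=\rk(K^1)+1$, so $\Bo^1_1=\Pic^2(\Gamma)$, and the projection is an isomorphism away from $W$ by \eqref{eq:forget}. At a point of $W$, the kernel and the cokernel of $\partial$ have dimension $2$ and $1$, by Lemma \ref{lem:line}. On a neighbourhood $\Omega$ of this point, $\partial$ is therefore the direct sum of an isomorphism and of a map $(f,g):\OO_\Omega^{\oplus2}\to\OO_\Omega$. By definition:
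\[
W\cap\Omega=\{f=g=0\},\qquad
\Go^1_1|_\Omega=\{fu+gv=0\}\subset\Omega\times\p^1,
\]
where $(u:v)$ are the coordinates of $\p^1$. Since $W$ has codimension $2$ in the smooth threefold $\Pic^2(\Gamma)$, the sequence $(f,g)$ is regular. So the second equation defines the blowing up of $\Omega$ along $W\cap\Omega$. These local identifications agree over the complement of $W$, and the blowing up is integral, so they glue. The exceptional divisor is $\varphi^{-1}(W)$, which we have shown to be the set of sheaves that are not globally generated.
\end{proof}

\end{document}
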